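\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathop{\bigcirc}\nolimits}
\newcommand{\F}{\mathop{\Diamond}\nolimits}
\newcommand{\G}{\mathop{\Box}\nolimits}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\blank}{{\sqcup}}
\newcommand{\run}{\mathit{run}}
\newcommand{\cnt}{\mathit{count}}
\newcommand{\acc}{\mathit{acc}}

\begin{document}
\title{Deciding Hyperproperties with One Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
HyperLTL specifies relations between the executions of a system by quantifying
over traces. Finkbeiner and Hahn classified its satisfiability problem by
quantifier prefix: it is PSPACE-complete without alternation, EXPSPACE-complete
for the prefixes $\exists^*\forall^*$, and undecidable for the prefix
$\forall\exists$. We give a simpler proof of the whole classification. The two
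difficult lower bounds, previously obtained by unrelated reductions, follow
from one short lemma about one LTL formula. The formula checks a Turing machine
computation at marked positions, and the trace quantifiers serve only to shift
the marks. Apart from the complexity of LTL, we use nothing beyond the
definition of EXPSPACE and the undecidability of the halting problem.
\end{abstract}

\section{Introduction}

Whether a system keeps a secret cannot be read off a single execution. One has
to compare executions that differ in the secret. Requirements of this kind are
called hyperproperties~\cite{CS10}, and many of them can be written in
HyperLTL~\cite{CFKMRS14}, which puts trace quantifiers in front of a formula of
linear-time temporal logic (LTL). For instance,
$\forall\pi\exists\pi'.\ \G(\neg s_{\pi'}\wedge(o_\pi\leftrightarrow o_{\pi'}))$
says that whatever is seen on the output $o$ could also have been seen with the
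secret input $s$ switched off.

Questions about the consistency of such requirements, or about implications
between them, lead to the \emph{satisfiability problem}. Finkbeiner and
Hahn~\cite{FH16} determined for which quantifier prefixes it is decidable, and
at what cost. Their classification is shown in Table~\ref{tab:summary}. They
also showed that implication between alternation-free formulas is
EXPSPACE-complete. In this paper, we reprove all of these results.

\begin{table}[t]
\centering
\caption{The classification of Finkbeiner and Hahn, and where it is proved below}
\label{tab:summary}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\exists^*$ & $\forall^*$ & $\exists^*\forall^*$ &
bounded $\exists^*\forall^*$ & $\forall\exists$\\ \hline
PSPACE- & PSPACE- & EXPSPACE- & PSPACE- & undecidable\\
complete & complete & complete & complete & \\ \hline
Theorem~\ref{thm:altfree} & Theorem~\ref{thm:altfree} &
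Theorem~\ref{thm:expspace} & Corollary~\ref{cor:bounded} &
Theorem~\ref{thm:undec}\\ \hline
\end{tabular}
\end{table}

The upper bounds come from a translation into LTL. The real work lies in
EXPSPACE-hardness and undecidability, for which~\cite{FH16} has two separate
constructions. The first describes a Turing machine with binary cell addresses
and a binary head position, and stores an address and a tape symbol in
universal variables. The second encodes Post's correspondence problem by traces
of overlapping stones, which are removed one at a time. It yields the prefix
$\forall\exists\exists$, so that a further step is needed to reach
$\forall\exists$.

Later undecidability proofs mostly aim at other refinements and use longer
prefixes. Mascle and Zimmermann~\cite{MZ20} encode counter machines in
$\forall^2\exists^*$ formulas of temporal depth one. Beutner et
al.~\cite{BCFHK22} treat safety and liveness fragments of $\forall\exists^*$.
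Fortin et al.~\cite{FKTZ25} obtain $\Sigma^1_1$-hardness from a transparent
tiling reduction, which compares pairs of universally quantified traces and
also asks for an initial trace. The difficulty with the exact prefix
$\forall\exists$ is that, once the existential quantifier is spent on the next
configuration, none is left for the initial one. One can pass this difficulty
on to a problem that has no initial configuration. Mascle and Zimmermann note
in a footnote that the immortality problem for Turing machines can be used, and
the unconstrained domino problem would serve as well. Such reductions are
short, but they rest on the theorems of Hooper~\cite{Hooper66} and
Berger~\cite{Berger66}, whose long proofs are devoted to precisely this
difficulty.

Our proof avoids it by writing the \emph{entire} computation on \emph{every}
trace. In addition, some positions of the trace are marked, and an LTL formula
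checks one application of the transition rule from each mark to the next. We do
not require the marks to be evenly spaced. The key observation
(Lemma~\ref{lem:shift}) is that if the check succeeds for all left shifts of
the marks, then the machine accepts: a single pair of consecutive marks, slid
back to the beginning of the trace, verifies everything it passes. Both lower
bounds now amount to saying ``for all shifts''. A $\forall\exists$ formula says
it by asking for the next shift, and an $\exists^*\forall^*$ formula says it by
ranging over the values of a binary counter. The latter formula also proves the
lower bound for implication, without modification. There is thus one encoding
and one correctness argument, and all formulas are short enough to be written
out in full.

Several ingredients are borrowed. The translation into LTL and the use of two
constant traces as the values of a universally quantified bit are
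from~\cite{FH16}. Comparing successive configurations by means of marks at a
fixed distance is the classical yardstick technique of
Stockmeyer~\cite{Stockmeyer74} and of Sistla, Vardi, and Wolper~\cite{SVW87}.
Formulas of the form $\forall\exists$ that move a mark by one position appear
in~\cite{FZ17,FKTZ25}. The contribution here is Lemma~\ref{lem:shift} and the
derivation of both lower bounds from it.

\section{HyperLTL}

A \emph{trace} over a finite set $\AP$ of atomic propositions is an infinite
word $t=t[0]\,t[1]\cdots$ over the alphabet $2^{\AP}$. We write $t[i,j]$ for
$t[i]\cdots t[j]$, and $\N=\{0,1,\dots\}$. As in~\cite{FH16}, the set $\AP$ is
not fixed in advance.

\paragraph{LTL.}
Formulas of LTL~\cite{Pnueli77} are built from atomic propositions with the
Boolean connectives and the operators $\X$ and $\U$. At position $i$ of $t$, a
proposition $p$ holds if $p\in t[i]$; the formula $\X\psi$ holds if $\psi$
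holds at $i+1$; and $\psi\U\psi'$ holds if $\psi'$ holds at some $j\geq i$ and
$\psi$ holds at $i,\dots,j-1$. We abbreviate
$\F\psi=\mathit{true}\U\psi$ and $\G\psi=\neg\F\neg\psi$, and write $\X^k$ for
$k$ copies of $\X$. A trace \emph{satisfies} the formulas that hold at its
position~$0$.

\begin{theorem}[Sistla and Clarke~\cite{SC85}]
\label{thm:ltl}
Deciding whether an LTL formula is satisfied by some trace is PSPACE-complete.
\end{theorem}

\paragraph{HyperLTL Syntax.}
A HyperLTL formula has the form $Q_1\pi_1\dots Q_k\pi_k.\ \psi$. Here
$k\geq 1$, each $Q_j$ is $\exists$ or $\forall$, the $\pi_j$ are distinct
\emph{trace variables}, and $\psi$ is an LTL formula over the indexed
propositions $p_{\pi_j}$ with $p\in\AP$. Fragments are named after their
quantifier prefixes. For an LTL formula $\psi$ over $\AP$, we write $\psi_\pi$
for the result of indexing all its propositions with $\pi$.

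\paragraph{HyperLTL Semantics.}
A formula is evaluated on a set $T$ of traces, over which its quantifiers
range. The \emph{zip} of traces $t_1,\dots,t_k$ is the trace that contains
$p_{\pi_j}$ at position $i$ iff $p\in t_j[i]$. The body $\psi$ is true for the
values $t_1,\dots,t_k$ of $\pi_1,\dots,\pi_k$ iff their zip satisfies $\psi$. A
\emph{model} is a non-empty set $T$ on which the formula is true, and
\emph{HyperLTL-SAT} asks whether a given formula has a model.

\section{Alternation-free HyperLTL}

A formula is \emph{alternation-free} if its prefix is in $\exists^*$ or in
$\forall^*$. We state the translation of~\cite{FH16} once, in a form that also
covers the next section. It rests on the fact that a model of an
$\exists^*\forall^*$ formula can be cut down to the existential witnesses.

\begin{lemma}
\label{lem:ltl}
Let $n\geq1$ and $m\geq0$. The formula
$\exists\pi_1\dots\exists\pi_n\forall\rho_1\dots\forall\rho_m.\ \psi$ has a
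model iff the LTL formula $\bigwedge_g\psi^g$ is satisfiable. Here $g$ ranges
over the $n^m$ maps from $\{1,\dots,m\}$ to $\{1,\dots,n\}$, and $\psi^g$ is
$\psi$ with each $\rho_j$ replaced by $\pi_{g(j)}$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_n$ be witnesses for $\pi_1,\dots,\pi_n$ in a model. Since each
$\rho_j$ may take the value $t_{g(j)}$, their zip satisfies every $\psi^g$.
Conversely, a trace satisfying $\bigwedge_g\psi^g$ is the zip of some traces
$t_1,\dots,t_n$. With these as witnesses, $\psi$ is true for all values of
$\rho_1,\dots,\rho_m$ in $\{t_1,\dots,t_n\}$, so this set is a model. \qed
\end{proof}

\begin{theorem}
\label{thm:altfree}
For each of the fragments $\exists^*$ and $\forall^*$, HyperLTL-SAT is
PSPACE-complete.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:ltl} with $m=0$ to an $\exists^*$ formula, and with $n=1$
to a $\forall^*$ formula preceded by an unused existential quantifier. In both
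cases there is a single conjunct, so Theorem~\ref{thm:ltl} gives membership. It
also gives hardness, because an LTL formula $\psi$ is satisfiable iff
$\exists\pi.\,\psi_\pi$ has a model iff $\forall\pi.\,\psi_\pi$ has a model.
\qed
\end{proof}

\section{The {\boldmath$\exists^*\forall^*$} Fragment}

In general, the formula of Lemma~\ref{lem:ltl} is exponentially large. We now
develop the encoding that gives the matching lower bound. It will be reused in
Section~\ref{sec:full}.

\subsection{Marked Computations}

Let $M$ be a deterministic Turing machine with states $Q$, initial state $q_0$,
accepting states $F$, tape alphabet $\Sigma$, blank $\blank\in\Sigma$, and a
partial transition function $\delta$ from $Q\times\Sigma$ to
$Q\times\Sigma\times\{L,R\}$. It starts on cell $1$ of a blank tape with cells
$1,2,\dots$. We say that $M$ \emph{accepts within $d$ cells} if it reaches $F$
without its head leaving the cells $1,\dots,d$, and that $M$ \emph{accepts} if
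it does so for some $d\geq1$.

We write computations in the usual way, over an alphabet $\Gamma$ that contains
$\Sigma$, the pairs in $Q\times\Sigma$ for the cell under the head, and a
separator $\#$. The letters in $F\times\Sigma$ are \emph{accepting}, and
$s=(q_0,\blank)$. In one step, a letter $b$ with left neighbor $a$ and right
neighbor $c$ becomes
\[
f(a,b,c)=
\begin{cases}
\sigma & \text{if $\delta(b)$ has the form $(\cdot,\sigma,\cdot)$,}\\
(q,b) & \text{if $b\in\Sigma$ and $\delta(a)$ has the form $(q,\cdot,R)$,}\\
(q,b) & \text{if $b\in\Sigma$ and $\delta(c)$ has the form $(q,\cdot,L)$,}\\
b & \text{otherwise,}
\end{cases}
\]
where the first applicable case is taken.

For $d\geq1$, let $C_0,C_1,\ldots\in\Gamma^d$ be the successive contents of the
cells $1,\dots,d$. If $M$ halts, or as soon as the head has left these cells,
the contents are repeated forever. The word
\[
w_d=\#\,\#\,C_0\,\#\,C_1\,\#\,C_2\cdots
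\]
contains an accepting letter iff $M$ accepts within $d$ cells. Successive
copies of a cell are $d+1$ positions apart, so $w=w_d$ satisfies
\begin{align}
w[0,d+1]&=\#\,\#\,s\,\blank^{d-1}, \label{eq:init}\\
w[i+d+2]&=f(w[i],w[i+1],w[i+2]) \label{eq:step}
\end{align}
for all $i\geq0$. These equations determine $w$ from left to right.

To turn words into traces, pad $\Gamma$ with unused letters to the next power
of two and identify it with $2^P$ for a set $P$ of propositions. In formulas, a
letter stands for the conjunction of literals over $P$ that describes it, and
$\acc$ is the disjunction of the accepting letters. With one more proposition
$h$, a trace is a pair $(w,H)$, where $w\in\Gamma^\omega$ and $H\subseteq\N$ is
the set of positions at which $h$ holds. We call these positions \emph{marks}.
The \emph{shifts} of $H$ are the sets
\[
H-k=\{i\in\N\mid i+k\in H\}\qquad(k\geq0).
\]
In particular, the shifts of $d\N=\{0,d,2d,\dots\}$ are the residue classes
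modulo $d$.

\begin{example}
Let $d=3$, $\delta(s)=(q,1,R)$, and $e=(q,\blank)$. The word $w_3$ and the
shifts of $H=3\N$ begin as follows.
\[
\setlength{\arraycolsep}{5pt}
\begin{array}{l|cccccccccc}
 &0&1&2&3&4&5&6&7&8&9\\ \hline
w_3&\#&\#&s&\blank&\blank&\#&1&e&\blank&\#\\
H&\bullet&&&\bullet&&&\bullet&&&\bullet\\
H-1&&&\bullet&&&\bullet&&&\bullet&\\
H-2&&\bullet&&&\bullet&&&\bullet&&
\end{array}
\]
The three letters starting at a mark determine the letter two positions after
the next mark. For instance, the marks $2$ and $5$ of $H-1$ account for
$w_3[7]=f(s,\blank,\blank)=e$. Together, the shifts account for every instance
of~\eqref{eq:step}.
\end{example}

The following formula states \eqref{eq:init} and \eqref{eq:step} in terms of
marks, without mentioning $d$.

\begin{definition}
The LTL formula $\run$ is the conjunction of $\F\acc$ and
\begin{gather}
\#\wedge\X\#\wedge\X^2 s\wedge\big((\X^3\blank)\U h\big),
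\label{eq:finit}\\
\G\bigwedge_{a,b,c\in\Gamma}\Big((h\wedge a\wedge\X b\wedge\X^2c)\rightarrow
\X\big(\neg h\U(h\wedge\X^2 f(a,b,c))\big)\Big).
\label{eq:fstep}
\end{gather}
A trace $(w,H)$ is a \emph{certificate} if $(w,H-k)$ satisfies $\run$ for every
$k\geq0$.
\end{definition}

\begin{lemma}
\label{lem:shift}
If $M$ accepts within $d$ cells, then $(w_d,d\N)$ is a certificate. If there is
any certificate, then $M$ accepts.
\end{lemma}

\begin{proof}
If $M$ accepts within $d$ cells, then $w_d$ satisfies $\F\acc$. In every shift
of $d\N$, the first mark is at most $d-1$ and each mark is followed by the next
at distance $d$. Hence \eqref{eq:init} gives \eqref{eq:finit}, and
\eqref{eq:step} gives \eqref{eq:fstep}.

Now let $(w,H)$ be a certificate, and let $w[r]$ be an accepting letter. There
is a mark by \eqref{eq:finit}, and every mark is followed by another by
\eqref{eq:fstep}. We can therefore choose $\ell\geq r$ and $d\geq1$ such that
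$\ell$ and $\ell+d$ are consecutive marks. We slide this pair to the left.
\begin{itemize}
\item For $0\leq i\leq\ell$, the positions $i$ and $i+d$ are consecutive marks
of $H-(\ell-i)$. By \eqref{eq:fstep}, $w$ satisfies \eqref{eq:step} for this
$i$.
\item The first mark of $H-(\ell+1)$ is $d-1$. By \eqref{eq:finit}, $w$
satisfies \eqref{eq:init}.
\end{itemize}
By induction on the position, $w$ agrees with $w_d$ up to position $\ell+d+2$.
So $w_d[r]$ is an accepting letter, and $M$ accepts. \qed
\end{proof}

For a trace variable $\pi$ and a Boolean combination $\theta$ of indexed
propositions, let $\run_\pi(\theta)$ be $\run$ with each $p\in P$ replaced by
$p_\pi$ and with $h$ replaced by $\theta$. It says that $(w,H)$ satisfies
$\run$, where $w$ is the word carried by $\pi$ and $H$ is the set of positions
at which $\theta$ holds.

\subsection{Satisfiability and Implication}

A residue class modulo $2^n$ is the set of positions at which an $n$-bit
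counter shows a given value. Universal quantifiers can choose this value bit by
bit.

\begin{theorem}
\label{thm:expspace}
For the $\exists^*\forall^*$ fragment, HyperLTL-SAT is EXPSPACE-complete.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:ltl} and Theorem~\ref{thm:ltl} give membership. For hardness,
fix a language $\mathcal L$ in EXPSPACE. Given an input $x$, let $M$ be the
machine that writes $x$ on its tape and then runs an exponential-space decision
procedure for $\mathcal L$. Then $M$ accepts iff $x\in\mathcal L$, and in this
case it accepts within $2^n$ cells, where $n\geq1$ is a fixed polynomial in
$|x|$.

Take new propositions $v,z_1,\dots,z_n$. With $\oplus$ for exclusive or, the
formula
\[
\cnt=\G\bigwedge_{j=1}^n\Big(\X z_j\leftrightarrow
\Big(z_j\oplus\bigwedge_{i<j}z_i\Big)\Big)
\]
says that the binary number $z_n\cdots z_1$ grows by one modulo $2^n$ in every
step. Let
\begin{align*}
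\alpha&=\exists\pi_0\exists\pi_1.\ \G(\neg v_{\pi_0}\wedge v_{\pi_1}),\\
\beta&=\forall\rho\,\forall\rho_1\dots\forall\rho_n.\
\cnt_\rho\wedge\run_\rho(\theta),
\qquad\text{where }\
\theta=\bigwedge_{j=1}^n\big((z_j)_\rho\leftrightarrow v_{\rho_j}\big).
\end{align*}
Moving the quantifiers to the front turns $\alpha\wedge\beta$ into an
$\exists^2\forall^{n+1}$ formula, which can be computed from $x$ in polynomial
time. We show that it has a model iff $M$ accepts.
\begin{itemize}
\item Suppose that $M$ accepts. Take two traces that both carry $w_{2^n}$ and a
counter starting at $0$, with $v$ always false on one and always true on the
other. This set satisfies $\alpha$. For all values of
$\rho,\rho_1,\dots,\rho_n$ in it, $\theta$ compares the counter with a
constant, and so holds exactly on a residue class modulo $2^n$. By
Lemma~\ref{lem:shift}, the set satisfies $\beta$.
\item Suppose that there is a model, with witnesses $t_0,t_1$ for $\alpha$.
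Bind $\rho$ to $t_0$. This trace satisfies $\cnt$ and carries some word $w$.
For bits $b_1,\dots,b_n$, bind each $\rho_j$ to $t_{b_j}$. Then $\theta$ holds
exactly where the counter shows $b_n\cdots b_1$, and every residue class modulo
$2^n$ arises in this way. Thus $(w,2^n\N)$ is a certificate, and $M$ accepts by
Lemma~\ref{lem:shift}. \qed
\end{itemize}
\end{proof}

In the \emph{bounded} $\exists^*\forall^*$ fragment, the number of universal
quantifiers is at most a fixed constant. The formula of Lemma~\ref{lem:ltl}
then has polynomial size, and the fragment still includes $\exists^*$.
Theorems~\ref{thm:ltl} and~\ref{thm:altfree} give the following.

\begin{corollary}
\label{cor:bounded}
For the bounded $\exists^*\forall^*$ fragment, HyperLTL-SAT is PSPACE-complete.
\end{corollary}

We say that $\varphi$ \emph{implies} $\varphi'$ if every model of $\varphi$ is
a model of $\varphi'$.\footnote{Admitting the empty set as a model would make
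all implications from a $\forall^*$ formula to an $\exists^*$ formula false and
leave the other alternation-free cases unchanged.
Theorem~\ref{thm:implication} holds under either convention.} Negating a
formula means dualizing its quantifiers and negating its body.

\begin{theorem}
\label{thm:implication}
The implication problem for alternation-free formulas is EXPSPACE-complete.
\end{theorem}

\begin{proof}
The formula $\varphi$ implies $\varphi'$ iff $\varphi\wedge\neg\varphi'$ has no
model. Both conjuncts are alternation-free. After renaming their variables
apart, we can move the quantifiers to the front, existential ones first, and
apply Theorem~\ref{thm:expspace}. For hardness, take $\alpha$ and $\beta$ from
the proof of that theorem: $\alpha$ implies $\neg\beta$ iff
$x\notin\mathcal L$. Both bounds follow, since EXPSPACE is closed under
complement. \qed
\end{proof}

\section{The Full Logic}
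\label{sec:full}

An existential quantifier behind a universal one can ask for the next shift
directly. The counter is no longer needed, and the bound on the tape disappears
with it.

\begin{theorem}
\label{thm:undec}
For the $\forall\exists$ fragment, HyperLTL-SAT is undecidable.
\end{theorem}

\begin{proof}
Given a Turing machine $M$, consider the formula
\[
\forall\pi\exists\pi'.\ \run_\pi(h_\pi)\wedge
\G\Big((h_{\pi'}\leftrightarrow\X h_\pi)\wedge
\bigwedge_{p\in P}(p_{\pi'}\leftrightarrow p_\pi)\Big).
\]
Its models are the non-empty sets of traces satisfying $\run$ that are closed
under $(w,H)\mapsto(w,H-1)$. Every trace in such a set is a certificate.
Conversely, a certificate $(w,H)$ yields the model $\{(w,H-k)\mid k\geq0\}$. By
Lemma~\ref{lem:shift}, the formula has a model iff $M$ accepts. This is the
halting problem on the blank tape, which is undecidable. \qed
\end{proof}

Every prefix outside $\exists^*\forall^*$ arises from $\forall\exists$ by
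inserting unused quantifiers, so satisfiability is undecidable for each such
prefix. Moreover, if $M$ accepts within $d$ cells, the model obtained from
$(w_d,d\N)$ consists of $d$ traces. They are ultimately periodic, because each
$C_j\in\Gamma^d$ determines $C_{j+1}$. Like the reduction in~\cite{FH16}, the
proof therefore also applies when only finite sets of ultimately periodic
traces are admitted as models.

\section{Conclusion}

We have derived the classification of Finkbeiner and Hahn from two lemmas:
their translation into LTL, and the fact that an LTL formula can verify a
computation if it is applied to all shifts of a set of marks. The proof also
shows where the border of decidability comes from. In an $\exists^n\forall^m$
formula, the body needs to be checked for only $n^m$ tuples of traces. This
allows for exponentially many shifts, and hence exponentially many tape cells.
A $\forall\exists$ formula can demand closure under shifting without any bound.

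\end{document}
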